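\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\git}{/\!/}

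\begin{document}

\title[Fibre bundles of Calabi-Yau type]
{Log Calabi-Yau structure of fibre bundles over non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 14J32, 14L24, 32H50}
\keywords{Calabi-Yau type, polarized endomorphism, projective bundle, structure group, geometric invariant theory}

\begin{abstract}
Let $X$ be a fibre bundle with reductive structure group over a smooth projective variety $Y$ which is not uniruled.
We show that $X$ is of Calabi-Yau type if and only if $K_Y$ is torsion and, after a finite \'etale cover, the structure group reduces to a torus preserving a log Calabi-Yau boundary of the fibre.
In particular, a vector bundle $\E$ on a simply connected Calabi-Yau manifold is a direct sum of line bundles if and only if $\PP(\E)$ is of Calabi-Yau type.
We then determine all projective bundles over abelian varieties which admit a polarized endomorphism.
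This answers two questions of Meng, in every rank and dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$.
A normal projective variety $X$ is of \emph{Calabi-Yau type} if it carries an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is lc and $K_X+\Delta\sim_\Q 0$. Such a pair is called \emph{log Calabi-Yau}.
A surjective endomorphism $f$ of $X$ is \emph{$q$-polarized} if $q>1$ is an integer and $f^*H\sim qH$ for an ample divisor $H$.
Broustet and Gongyo \cite{BG17} conjectured that a variety with a polarized endomorphism is of Calabi-Yau type.
Meng \cite{Men22} proved this for smooth threefolds, and Yoshikawa \cite{Yos26} has now proved it for all $\Q$-Gorenstein varieties.

The next problem is to say which varieties actually have these two properties.
The equivariant minimal model program leads to fibrations over non-uniruled varieties, and there the answer was unclear even for projective bundles over an elliptic curve.
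For the last threefold left in his proof, Meng could exclude polarized endomorphisms but could not decide whether it is of Calabi-Yau type. He asked the following.

\begin{question}[{\cite[Question 6.3]{Men22}}]\label{que-meng}
Which projective bundles over an elliptic curve are of Calabi-Yau type, and which of them admit a polarized endomorphism?
\end{question}

For klt log Calabi-Yau pairs the model is Ambro's theorem \cite{Amb05}: the Albanese morphism becomes a product after a finite \'etale cover.
For lc pairs this fails badly, since the fibres need not even be birational to each other \cite{BFPT24}; see \cite{Ros26} for a positive result in the presence of a torus action.
Our main theorem is a replacement for fibre bundles.
One has to allow a torus as structure group, and one has to change the boundary.
An open subset is called \emph{big} if its complement has codimension at least two.

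\begin{theorem}\label{thm-main}
Let $\pi:X\to Y$ be a surjective morphism of normal projective varieties, where $Y$ is not uniruled.
Suppose that $\pi^{-1}(U)=P\times^G F$ over a big smooth open subset $U\subseteq Y$, where $G$ is a reductive group acting faithfully on a normal projective variety $F$ and $P\to U$ is a principal $G$-bundle.
If $X$ is of Calabi-Yau type, then:
\begin{enumerate}
\item $K_Y\sim_\Q 0$;
\item there are a log Calabi-Yau pair $(F,\Delta_F)$ and a closed subgroup $H\subseteq G$ preserving $\Delta_F$, such that $H^0$ is a torus and $P$ reduces to $H$.
\end{enumerate}
Conversely, if $U=Y$, then \textup{(1)} and \textup{(2)} imply that $X$ is of Calabi-Yau type.
\end{theorem}

The group $G$ may be disconnected, and $F$ need not be Fano or $\Q$-Gorenstein.
Reductivity cannot be dropped, even for smooth toric Fano fibres; see Example \ref{ex-nonred}.
For $F=\PP^{r-1}$ the theorem becomes a splitting criterion.

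\begin{corollary}\label{cor-proj}
Let $\E$ be a vector bundle on a smooth projective variety $Y$ which is not uniruled.
Then $\PP_Y(\E)$ is of Calabi-Yau type if and only if $K_Y\sim_\Q0$ and $\E$ becomes a direct sum of line bundles on a finite \'etale cover of $Y$.
\end{corollary}

Polarized endomorphisms impose one further condition.
A line bundle $L$ on an abelian variety is \emph{symmetric} if $[-1]^*L\cong L$; this depends on the origin.

\begin{theorem}\label{thm-pol}
Let $\E$ be a vector bundle on an abelian variety $A$.
Then $\PP_A(\E)$ admits a polarized endomorphism if and only if, for some choice of origin and some $N\ge1$, the bundle $[N]^*\E$ is a direct sum of line bundles $L_i$ with every $L_i\otimes L_j^{-1}$ symmetric.
\end{theorem}

The answer to Question \ref{que-meng} is then as follows.

\begin{corollary}\label{cor-ell}
Let $\E$ be a vector bundle on an elliptic curve $Y$ and $X=\PP_Y(\E)$.
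\begin{enumerate}
\item $X$ is of Calabi-Yau type if and only if $\E$ is a direct sum of stable bundles.
\item $X$ admits a polarized endomorphism if and only if $\E=\bigoplus_i\E_i$ with each $\E_i$ stable, and there is a point $o\in Y$ such that
\[
\frac{\det\E_i}{\rk\E_i}-\frac{\det\E_j}{\rk\E_j}\in\Q\cdot[o]\subseteq\Pic(Y)_\Q\qquad\text{for all } i,j.
\]
\end{enumerate}
\end{corollary}

Endomorphisms of projective bundles were studied by Amerik \cite{Ame03}, who treated endomorphisms over the base and the rank two case, by Amerik and Kuznetsova \cite{AK16} over certain simply connected bases, and by Nasserden and Zotine \cite{NZ23} for bundles of degree zero on elliptic curves.
It is conjectured that every klt variety with a polarized endomorphism is a finite quotient of a toric fibration over an abelian variety; see \cite{MYY24}, and \cite{JL26} for Galois endomorphisms of smooth varieties.
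We do not prove that conjecture. Our results concern fibre bundles, for which they give necessary and sufficient conditions.

The proof of Theorem \ref{thm-main} uses invariant theory in place of the canonical bundle formula, an idea borrowed from Amerik's treatment of endomorphisms.
A log Calabi-Yau boundary of $X$ gives a twisted map from $U$ to the $G$-module $H^0(F,-mK_F)$.
Since $Y$ is not uniruled, all invariants of this map are constant.
The key point is that log canonicity, although an open condition, passes to limits under one-parameter subgroups (Proposition \ref{prop-limit}).
So the closed orbit determined by these invariants is still log canonical, and Luna's slice theorem reduces $P$ to its stabilizer.

\section{Preliminaries}

We follow \cite{KM98} for singularities of pairs and \cite{Mum70} for abelian varieties.

\begin{notation}
Let $F$ be a normal projective variety and $m\ge1$.
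\begin{itemize}
\item Put $V_m:=H^0(F,\OO_F(-mK_F))=H^0(F_{\rm reg},\omega_{F_{\rm reg}}^{-m})$. An automorphism $g$ of $F$ acts on $V_m$ by $g\cdot s=(g^{-1})^*s$.
\item For $0\ne s\in V_m$, put $\Delta_s:=\frac1m\Div(s)$, so that $K_F+\Delta_s\sim_\Q0$. A section $s$ is \emph{lc} if $s\neq0$ and $(F,\Delta_s)$ is lc. The log Calabi-Yau boundaries of $F$ are exactly the $\Delta_s$ with $s$ lc and $m$ arbitrary.
\item Principal bundles are \'etale locally trivial. A principal $G$-bundle $P\to U$ reduces to a closed subgroup $H$ if and only if there is a $G$-equivariant morphism $P\to G/H$. If $Q$ is such a reduction, then $Q/H^0\to U$ is finite \'etale, and $P$ reduces to $H^0$ over each component of $Q/H^0$.
\item $\PP_Y(\E)$ is the bundle of lines in $\E^\vee$, so the direct image of $\OO(1)$ is $\E$.
\end{itemize}
\end{notation}

Let $\omega\ne0$ be a rational $m$-canonical form on a normal variety $W$, and put $\Delta_W:=-\frac1m\Div_W(\omega)$.
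For a prime divisor $E$ over $W$, the log discrepancy of $(W,\Delta_W)$ along $E$ is
\[
a(E,\omega):=1+\tfrac1m\ord_E(\omega).
\]
We call $\omega$ \emph{lc} if $a(E,\omega)\ge0$ for every divisorial valuation $E$ of $\C(W)$.
This condition is preserved by birational maps.
It implies that $(W,\Delta_W)$ is sub-lc, and the converse holds when $W$ is proper.
In particular, $0\neq s\in V_m$ is lc if and only if the form $s^{-1}$ is lc.

We shall use the following known results.

\begin{lemma}[{\cite[Lemma 2.3]{Men22}}]\label{lem-etale}
If $X'\to X$ is a finite \'etale cover of normal projective varieties, then $X'$ is of Calabi-Yau type if and only if $X$ is.
\end{lemma}

\begin{theorem}\label{thm-git}
Let $G$ be a reductive group and $V$ a finite dimensional $G$-module. Let $Z$ be a fibre of $V\to V\git G$ with its reduced structure, and $G\cdot v_0\cong G/H$ the unique closed orbit in $Z$.
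\begin{enumerate}
\item For each $v\in Z$ there is a homomorphism $\lambda:\G_m\to G$ such that $\lim_{t\to0}\lambda(t)\cdot v$ exists and lies in $G\cdot v_0$ \textup{(\cite[Theorem 1.4]{Kem78})}.
\item There is a $G$-equivariant morphism $Z\to G/H$ \textup{(\cite[III.1, Corollaire 2]{Lun73})}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-known}
Let $f$ be a $q$-polarized endomorphism of a smooth projective variety $X$.
\begin{enumerate}
\item $X$ is of Calabi-Yau type \textup{(\cite[Corollary 1.3]{Yos26})}.
\item The induced endomorphism of the Albanese variety of $X$ is $q$-polarized \textup{(\cite[Theorem 1.2]{CMZ20})}.
\end{enumerate}
\end{theorem}

\section{Log canonical anticanonical sections}

In this section $F$ is a normal projective variety.
The next proposition refines the known GIT semistability of lc hypersurfaces (cf.~\cite{Hac04}).
Related degenerations by lc places are used in \cite{ABB23}.

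\begin{proposition}\label{prop-limit}
Let $s\in V_m$ be lc and let $\lambda$ be an action of $\G_m$ on $F$.
If $s_0:=\lim_{t\to0}\lambda(t)\cdot s$ exists in $V_m$, then $s_0$ is lc. In particular, $s_0\neq0$.
\end{proposition}

\begin{proof}
Write $\lambda(t)\cdot s=\sum_{i\ge0}t^is_i$, and regard this sum as a section $\sigma$ of the pullback of $\OO_F(-mK_F)$ to $F\times\mathbb{A}^1$.
Consider the rational $m$-canonical form
\[
\omega:=s^{-1}\otimes(dt/t)^{m}
\]
on $F\times\PP^1$.
Its boundary is $\Delta_s\times\PP^1+F\times\{0\}+F\times\{\infty\}$.
Taking the product of a log resolution of $(F,\Delta_s)$ with $\PP^1$, we see that $\omega$ is lc.

Let $\alpha$ be the birational self-map $(x,t)\mapsto(\lambda(t)^{-1}x,t)$ of $F\times\PP^1$.
When we pull back a top form of $F$ by $\alpha$, the terms involving $dt$ disappear after wedging with $dt/t$. Hence
\[
\alpha^*\omega=\sigma^{-1}\otimes(dt/t)^m .
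\]
This form is lc because $\omega$ is.
So the pair
\[
\bigl(F\times\mathbb{A}^1,\ F_0+\tfrac1m\Div(\sigma)\bigr),\qquad F_0:=F\times\{0\},
\]
is lc.
The coefficient of $F_0$ is then at most $1$, so $F_0$ is not a component of $\Div(\sigma)$, i.e., $s_0\ne0$.
The divisor $F_0$ is normal, and $F\times\mathbb{A}^1$ is smooth at every codimension one point of $F_0$.
Thus the different on $F_0$ is $\frac1m\Div(\sigma)|_{F_0}=\Delta_{s_0}$.
By adjunction (cf.~\cite[Section 4.1]{Kol13}), $(F,\Delta_{s_0})$ is lc.
\end{proof}

\begin{corollary}\label{cor-closed}
Let $s\in V_m$ be lc.
\begin{enumerate}
\item Let $G$ be a reductive group acting on $F$. Then the closed orbit in $\overline{G\cdot s}$ consists of lc sections, and $I(s)\neq0$ for some homogeneous $G$-invariant polynomial $I$ of positive degree on $V_m$.
\item If a torus acts on $F$ and preserves $\Delta_s$, then it fixes $s$.
\end{enumerate}
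\end{corollary}

\begin{proof}
The first claim of (1) follows from Theorem \ref{thm-git}(1) and Proposition \ref{prop-limit}, since $G$ preserves the set of lc sections.
This closed orbit is not $\{0\}$, and invariants separate closed orbits, which gives $I$.
In (2), the torus acts on $s$ by a character.
If the character were nontrivial, some one-parameter subgroup would send $s$ to $0$ in the limit, contradicting Proposition \ref{prop-limit}.
\end{proof}

The following lemma is known (cf.~\cite{Hu18}); we include the short proof.

\begin{lemma}\label{lem-torus}
Let $H$ be a linear algebraic group acting faithfully on $F$ and fixing an lc section $s\in V_m$. Then $H^0$ is a torus.
\end{lemma}

\begin{proof}
Otherwise $H$ contains a copy of $\G_a$.
By Rosenlicht \cite{Ros56}, $F$ is birational to $B\times\PP^1$ for a smooth variety $B$, with $\G_a$ acting by translation of the coordinate $x$ of $\PP^1$.
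Choose a nonzero rational top form $\eta$ on $B$ and write $s^{-1}=u\cdot(\eta\wedge dx)^m$.
The function $u$ is $\G_a$-invariant, so $u\in\C(B)$.
Then $s^{-1}$ has order $-2m$ along $E:=B\times\{\infty\}$, and $a(E,s^{-1})=-1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $(X,\Delta)$ be log Calabi-Yau. Choose $m\geq1$ and a section $\tau\in H^0(X,\OO_X(-mK_X))$ with $\Div(\tau)=m\Delta$.

\textbf{Step 1.} We show that $K_Y\sim_\Q0$.

Over $U$, the morphism $\pi$ is \'etale locally a product with fibre $F$. Therefore
\[
\pi_*\OO_X(-mK_X)|_U\cong(P\times^GV_m)\otimes\omega_U^{-m},
\]
and $\tau$ defines a section $\sigma$ of the right hand side.
For $y\in U$, the value $\sigma(y)$ is an element of $V_m$, well defined up to $G$ and a nonzero scalar.
For general $y$, the restriction of $(X,\Delta)$ to the fibre over $y$ is lc, by generic smoothness on a log resolution.
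So $\sigma(y)$ is lc for general $y$.

A homogeneous invariant $I$ of degree $d$ on $V_m$ gives a section
\[
I(\sigma)\in H^0(U,\omega_U^{-md})=H^0(Y,\OO_Y(-mdK_Y)),
\]
where the equality holds because $U$ is big.
By Corollary \ref{cor-closed}(1), we can choose $I$ with $d>0$ and $I(\sigma)\neq0$.
Thus $-mdK_Y\sim D$ for an effective divisor $D$.

We may assume $n:=\dim Y>0$. Let $\mu:\widetilde Y\to Y$ be a resolution and $B$ an ample divisor on $Y$.
Since $\widetilde Y$ is not uniruled, $K_{\widetilde Y}$ is pseudo-effective by \cite{BDPP13}. Hence
\[
D\cdot B^{n-1}=-md\,K_{\widetilde Y}\cdot(\mu^*B)^{n-1}\le0 .
\]
So $D=0$, which proves (1).

\textbf{Step 2.} We reduce the structure group.

Replacing $\tau$ by a power, we may assume $mK_Y\sim0$. Fix a trivialization of $\omega_U^{-m}$.
Then $\sigma$ is a $G$-equivariant morphism $P\to V_m$.
Its composition with $V_m\to V_m\git G$ descends to a morphism from $U$ to the affine variety $V_m\git G$.
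This morphism is constant, since $H^0(U,\OO_U)=\C$.
As $P$ is reduced, $\sigma$ factors through one reduced fibre $Z$ of $V_m\to V_m\git G$.

Let $G\cdot s_0$ be the closed orbit in $Z$, and $H$ the stabilizer of $s_0$.
By Step 1, $Z$ contains an lc section. So $s_0$ is lc by Corollary \ref{cor-closed}(1), and $H^0$ is a torus by Lemma \ref{lem-torus}.
Theorem \ref{thm-git}(2) gives a $G$-equivariant morphism
\[
P\xrightarrow{\ \sigma\ }Z\longrightarrow G/H .
\]
Hence $P$ reduces to $H$, and (2) holds with $\Delta_F:=\Delta_{s_0}$.

\textbf{Step 3.} We prove the converse.

Assume $U=Y$, (1) and (2).
By Lemma \ref{lem-etale} we may pass to a finite \'etale cover of $Y$. So we may assume $X=Q\times^TF$, where $T=H^0$ and $Q$ is a principal $T$-bundle.
Write $\Delta_F=\Delta_s$ with $s\in V_m$.
By Corollary \ref{cor-closed}(2), $T$ fixes $s$.
So $s$ defines a section of $\OO_X(-mK_{X/Y})$. Let $m\Delta'$ be its divisor.
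Then $K_X+\Delta'\sim_\Q\pi^*K_Y\sim_\Q0$.
The pair $(X,\Delta')$ is \'etale locally the product of $(F,\Delta_F)$ with a smooth variety, so it is lc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-proj}]
Let $r=\rk\E$ and apply Theorem \ref{thm-main} with $F=\PP^{r-1}$ and $G=\mathrm{PGL}_r$.
Every torus of $G$ is conjugate to a subgroup of the diagonal torus.
So if $\PP_Y(\E)$ is of Calabi-Yau type, then $K_Y\sim_\Q0$ and there is a finite \'etale cover $p:Y'\to Y$ such that $\PP_{Y'}(p^*\E)$ is isomorphic over $Y'$ to the projectivization of a direct sum of line bundles.
Then $p^*\E$ is a twist of this sum by a line bundle.
For the converse, the diagonal torus preserves the sum of the coordinate hyperplanes, which is a log Calabi-Yau boundary of $\PP^{r-1}$. We conclude by Theorem \ref{thm-main} and Lemma \ref{lem-etale}.
\end{proof}

\begin{remark}
The same proof applies to any smooth morphism with fibres $\PP^{r-1}$.
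For example, a Severi-Brauer scheme with nonzero Brauer class over a K3 surface is never of Calabi-Yau type.
\end{remark}

\begin{example}\label{ex-nonred}
Theorem \ref{thm-main} is false for non-reductive $G$.
Let $Y\subset\PP^2$ be a smooth cubic and let $X$ be the blowup of $\PP^2\times Y$ along the diagonal of $Y\times Y$.
The strict transform of $Y\times Y$ is a smooth anticanonical divisor, so $X$ is of Calabi-Yau type.
The morphism $X\to Y$ is a fibre bundle whose fibre is the blowup of $\PP^2$ at one point.

Suppose that its structure group reduces to a torus over a finite \'etale cover $p:Y'\to Y$.
A torus of $\mathrm{PGL}_3$ fixing a point also preserves a line missing that point.
So there is a morphism $\ell$ from $Y'$ to the dual plane with $p(y)\notin\ell(y)$ for all $y$.
The incidence pairing is then a nowhere vanishing section of $p^*\OO(1)\otimes\ell^*\OO(1)$. This is impossible, as that line bundle has positive degree.
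\end{example}

\section{Proof of Theorem \ref{thm-pol}}

To descend an endomorphism from a cover, we need equivariant self-maps of a vector space with prescribed degree (cf.~\cite{Ame03}).

\begin{lemma}\label{lem-cov}
Let $\Gamma$ be a finite group of exponent dividing $e$, and $R$ a finite dimensional $\Gamma$-module.
Let $q\ge|\Gamma|$ with $q\equiv1\pmod e$.
Then there is a $\Gamma$-equivariant homogeneous polynomial map $h:R\to R$ of degree $q$ with $h^{-1}(0)=\{0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be the vector space of equivariant homogeneous maps of degree $q$.
For $0\ne u\in R$, let $S\subseteq\Gamma$ be the stabilizer of the line $\C u$, and $\chi$ the character by which $S$ acts on $u$.
Let $R_{S,\chi}$ be the $\chi$-eigenspace of $S$ in $R$.
Since $\chi^q=\chi$, evaluation at $u$ maps $\mathcal{H}$ into $R_{S,\chi}$.

This map is surjective.
Indeed, as $q\geq|\Gamma|$, there is a form $\phi$ of degree $q$ with $\phi(u)=1$ which vanishes on the other lines in the orbit of $\C u$.
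For $w\in R_{S,\chi}$, the map $h(x):=\sum_{\gamma\in\Gamma}\phi(\gamma x)\,\gamma^{-1}w$ lies in $\mathcal{H}$, and $h(u)=|S|\,w$.

So the condition $h(u)=0$ has codimension $\dim R_{S,\chi}$ in $\mathcal{H}$.
The lines with a given pair $(S,\chi)$ form a family of dimension less than $\dim R_{S,\chi}$, and there are finitely many such pairs.
Hence a general $h\in\mathcal{H}$ vanishes only at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pol}]
Let $\pi:X=\PP_A(\E)\to A$ be the projection. We may assume $r:=\rk\E\ge2$.
Steps 1 and 2 prove that the condition is necessary, and Steps 3 and 4 that it is sufficient.

\textbf{Step 1.} Let $f$ be a $q$-polarized endomorphism of $X$. We reduce to the split case.

Since $\pi$ is the Albanese morphism, $f$ induces a $q$-polarized endomorphism $g$ of $A$ by Theorem \ref{thm-known}(2).
The linear part of $g$ multiplies a positive definite Hermitian form by $q$, so its eigenvalues have modulus $\sqrt q$.
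In particular $1$ is not an eigenvalue, so $g$ has a fixed point. We take it as the origin, and then $g$ is an isogeny.

By Theorem \ref{thm-known}(1) and Corollary \ref{cor-proj}, $\E$ splits on a finite \'etale cover of $A$, hence after pullback by some $[N]$.
As $g$ commutes with $[N]$, the map $f$ lifts to a $q$-polarized endomorphism of $\PP_A([N]^*\E)$ over $g$.
So we may assume $\E=\bigoplus_{i=1}^rL_i$.

\textbf{Step 2.} We show that $L_i\otimes L_j^{-1}$ is symmetric up to torsion.

Restricting the polarization to a fibre of $\pi$, we find $f^*\OO_X(1)\cong\OO_X(q)\otimes\pi^*M$ for a line bundle $M$ on $A$.
So $f$ is given by a map $g^*\E\to\Sym^q\E\otimes M$, that is, by $r$ forms $\sum_{|\beta|=q}c_{i\beta}\,x^\beta$ with
\[
c_{i\beta}\in H^0\bigl(A,\ g^*L_i^{-1}\otimes L_1^{\beta_1}\otimes\cdots\otimes L_r^{\beta_r}\otimes M\bigr).
\]
These forms have no common zero on any fibre of $\pi$.

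Their resultant is a polynomial in the $c_{i\beta}$ which is semi-invariant under rescaling each variable and each form.
Hence all its monomials are sections of one line bundle on $A$.
The resultant vanishes nowhere, so this line bundle is trivial.
A monomial which is not identically zero therefore vanishes nowhere, and the same is true of each of its factors.
Consequently the resultant is unchanged if we replace by $0$ every $c_{i\beta}$ whose line bundle is nontrivial.

The new forms still have no common zero.
Evaluating them at the $j$-th coordinate point, we find for each $j$ an index $i$ with
\[
g^*L_i\cong L_j^q\otimes M .
\]
Let $\Sigma$ be the set of classes of the $L_i$ in $\Pic(A)_\Q$, and put $\varphi(D):=(g^*D-M)/q$.
We have shown that $\Sigma\subseteq\varphi(\Sigma)$. As $\Sigma$ is finite, $\varphi$ permutes $\Sigma$, and some $\varphi^k$ with $k\ge1$ is the identity on $\Sigma$.
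So every difference $D$ of two elements of $\Sigma$ satisfies $(g^k)^*D=q^kD$.

Since $g$ commutes with $[-1]$, the class $D^-:=D-[-1]^*D\in\Pic^0(A)_\Q$ satisfies the same equation.
The eigenvalues of $g^k$ have modulus $q^{k/2}$, so $g^k-[q^k]$ is an isogeny, and so is its dual.
Thus $D^-=0$ in $\Pic^0(A)_\Q$.
Torsion line bundles become trivial after pullback by a multiplication map. Enlarging $N$, we obtain the condition of the theorem.

\textbf{Step 3.} Now assume the condition. We decompose $[N]^*\E$ equivariantly.

The line bundle $L_1$ is the product of a symmetric line bundle and an element of $\Pic^0(A)$, and $[N]^*$ is surjective on $\Pic^0(A)$.
After twisting $\E$ by an element of $\Pic^0(A)$, we may therefore assume that all $L_i$ are symmetric.
Replacing $N$ by a multiple, we may also assume that $L_i\cong L_j$ whenever their classes in $\Pic(A)_\Q$ agree.

The group $\Lambda:=A[N]$ acts on $\E':=[N]^*\E$, covering its action on $A$ by translations $t_\lambda$.
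Fix a polarization of $A$.
The Harder-Narasimhan filtration of $\E'$ is $\Lambda$-stable. It splits, since $\E'$ is a sum of line bundles, and by averaging it splits $\Lambda$-equivariantly.
Each graded piece is a sum of line bundles of equal slope, between which every nonzero map is an isomorphism.
So $\Lambda$ permutes the isotypic components of each graded piece.
By the theorem of the square, $t_\lambda^*L_i\otimes L_i^{-1}$ is torsion for $\lambda\in\Lambda$. Hence each component is $\Lambda$-stable.

Thus the total space $W'$ of $\E'^\vee$ has a $\Lambda$-stable decomposition
\[
W'=\bigoplus_j\mathcal{L}_j\otimes R_j,
\]
where the $R_j$ are vector spaces and the $\mathcal{L}_j$ are symmetric line bundles with $t_\lambda^*\mathcal{L}_j\cong\mathcal{L}_j$ for all $\lambda\in\Lambda$.

Let $\mathcal{G}_j$ be the group of linear automorphisms of the total space of $\mathcal{L}_j$ covering some $t_\lambda$ with $\lambda\in\Lambda$. It is a central extension of $\Lambda$ by $\G_m$.
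Since $\operatorname{End}(\mathcal{L}_j\otimes R_j)=\operatorname{End}(R_j)$, there is a representation $\rho_j$ of $\mathcal{G}_j$ on $R_j$ such that $\lambda$ acts on $\mathcal{L}_j\otimes R_j$ as $\gamma\otimes\rho_j(\gamma)$ for any lift $\gamma$ of $\lambda$.

Put $e:=2N$.
Commutators in $\mathcal{G}_j$ are $N$-th roots of unity, and $N$ divides $e(e-1)/2$.
So $\gamma\mapsto\gamma^e$ is a homomorphism $\mathcal{G}_j\to\G_m$.
Its kernel $\Gamma_j$ is a finite group of exponent dividing $e$ which surjects onto $\Lambda$.

\textbf{Step 4.} We construct the endomorphism.

Fix $n>1$ with $n\equiv1\pmod e$.
Since $\mathcal{L}_j$ is symmetric, $[n]^*\mathcal{L}_j\cong\mathcal{L}_j^{n^2}$.
This gives a self-map $\psi_j$ of the total space of $\mathcal{L}_j$ which covers $[n]$, is homogeneous of degree $n^2$, and sends nonzero vectors to nonzero vectors.

Let $\gamma\in\mathcal{G}_j$ lift $\lambda$.
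The maps $\psi_j\gamma$ and $\gamma\psi_j$ both cover $[n]\circ t_\lambda=t_\lambda\circ[n]$.
So $\psi_j\gamma=c(\gamma)\,\gamma\psi_j$ for a constant $c(\gamma)\in\C^*$, and $c$ is a character of $\mathcal{G}_j$.
For $\gamma\in\Gamma_j$ we have $c(\gamma)^e=1$, and hence
\[
\psi_j^a\gamma=c(\gamma)^{1+n^2+\dots+n^{2(a-1)}}\,\gamma\psi_j^a=c(\gamma)^a\,\gamma\psi_j^a .
\]
Choose a large multiple $a$ of $e$ and put $q:=n^{2a}$.
Then $\psi_j^a$ is homogeneous of degree $q$ and commutes with $\Gamma_j$.

By Lemma \ref{lem-cov}, there are $\Gamma_j$-equivariant homogeneous maps $h_j:R_j\to R_j$ of degree $q$ vanishing only at $0$.
Define $\Psi':W'\to W'$ summand by summand, by
\[
\ell\otimes u\longmapsto\psi_j^a(\ell)\otimes h_j(u),\qquad\ell\in\mathcal{L}_j,\ u\in R_j .
\]
This is a well defined morphism, because both factors are homogeneous of degree $q$. It commutes with $\Lambda$.
So it descends to a self-map $\Psi$ of $W'/\Lambda$, the total space of $\E^\vee$.
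The map $\Psi$ covers $[n^a]$, is homogeneous of degree $q$, and sends nonzero vectors to nonzero vectors.
It therefore induces a surjective endomorphism $f$ of $X$ with $f^*\OO_X(1)\cong\OO_X(q)$.

Finally, take a symmetric line bundle $B$ on $A$ such that $H:=\OO_X(1)\otimes\pi^*B$ is ample.
Since $[n^a]^*B\cong B^q$, we get $f^*H\cong H^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ell}]
A stable bundle on $Y$ is the direct image of a line bundle under an isogeny (cf.~\cite{Ati57,Oda71}).
So its pullback by a suitable $[N]$ is a direct sum of line bundles, all having the same class in $\Pic(Y)_\Q$.
Conversely, suppose $p^*\E=\bigoplus L_i$ for an isogeny $p$.
Each $p_*L_i$ is polystable, since $p^*p_*L_i$ is a direct sum of translates of $L_i$ and $p$ is \'etale and Galois.
As $\E$ is a direct summand of $\bigoplus p_*L_i$, it is a direct sum of stable bundles by the Krull-Schmidt theorem.
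Now (1) follows from Corollary \ref{cor-proj}.

For (2), we may assume $\E=\bigoplus\E_i$ with each $\E_i$ stable, by (1) and Theorem \ref{thm-known}(1).
Put $c_i:=\det\E_i/\rk\E_i\in\Pic(Y)_\Q$ and fix an origin $o$.
For sufficiently divisible $N$, the line bundle summands of $[N]^*\E_i$ have class $[N]^*c_i$.
The map $[N]^*$ is injective on $\Pic(Y)_\Q$ and commutes with $[-1]^*$, and the classes fixed by $[-1]^*$ form the line $\Q\cdot[o]$.
Torsion can be removed by enlarging $N$.
So the condition of Theorem \ref{thm-pol} for the origin $o$ holds exactly when all $c_i-c_j$ lie in $\Q\cdot[o]$.
\end{proof}

\begin{remark}
Let $\mathcal{F}_2$ be the nonsplit extension of $\OO_Y$ by $\OO_Y$ on an elliptic curve $Y$. It is indecomposable and not stable.
By Corollary \ref{cor-ell}(1), the threefold $\PP_Y(\mathcal{F}_2\oplus L)$ left undecided in \cite[Remark 6.2]{Men22} is not of Calabi-Yau type for any line bundle $L$.
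On the other hand, if $L$ is a non-torsion line bundle of degree zero, then $\PP_Y(\OO_Y\oplus L)$ is of Calabi-Yau type and has no polarized endomorphism.
\end{remark}

Example \ref{ex-nonred} shows that a unipotent radical allows new bundles of Calabi-Yau type. We do not know a criterion in that case.

\begin{question}
Let $F$ be a smooth projective toric variety with $\Aut(F)$ not reductive.
Which fibre bundles with fibre $F$ over an abelian variety are of Calabi-Yau type?
\end{question}

\end{document}
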